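\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=16cm, hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rk}{rk}
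\newcommand{\modA}{\operatorname{mod}A}
\newcommand{\dimv}{\underline{\dim}\,}

\begin{document}

\title[Rigid modules and open Richardson varieties]{Connectedness of Rigid Modules Associated with Kac--Moody Open Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reachability conjecture for the $2$-Calabi--Yau categories
of open Richardson varieties of symmetric Kac--Moody type. In any
Hom-finite $2$-Calabi--Yau category with a cluster-tilting object, we
characterize the indices of all rigid objects, reachable or not, as the
minimal points of systems of convex functions. It follows that the rigid
objects of positive degree, for any nonzero grading, form a contractible
complex. For an open Richardson variety with singular exchange matrix
and at least two mutable vertices, the complex of all rigid objects is
connected. This covers the preprojective algebras of type $A_r$ for every
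$r\geq3$. We reduce the conjecture to nonsingular subquivers and prove it
when these are mutation-acyclic or come from surfaces with boundary. The
general nonsingular case remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a symmetric Kac--Moody group and elements $v\leq w$ of its Weyl group.
The functions on the open Richardson variety $\mathring{\mathcal B}_{v,w}$
form the upper cluster algebra of a seed
$\mathbf s(\overline v,\overline w)$ \cite{BY25}. This seed has two kinds
of categorical models. Bi \cite{Bi26} proved that its cluster monomials
are classes of real simple modules in the monoidal category
$\mathscr C_{w,v}$; see also \cite{KKOP26}. He also showed that in finite
type it is the seed of Leclerc \cite{Lec16}, whose cluster monomials are
characters of rigid modules over a preprojective algebra.

These results lead from cluster monomials to modules. The converse is the
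\emph{reachability conjecture}. Its monoidal form says that every real
simple module gives a cluster monomial \cite{HL10}. Its additive form,
which is the subject of this paper, says that every rigid module is
obtained from the initial ones by mutation \cite{GLS06,BIRS09,GLS11}. The
additive form is known for acyclic quivers \cite{BMRRT06,Hub11}, for
weighted projective lines \cite{FG21}, and for surfaces with boundary
\cite{Yur20}. Sakamoto \cite{Sak26} recently treated the monoidal form for
acyclic cluster algebras. The additive proofs rely on a hereditary
category or on a surface. For preprojective algebras of wild type, we know
of no earlier result that connects an arbitrary rigid module to the
initial seed.

Let $\Sigma$ be the simplicial complex whose simplices are the basic rigid
objects. The conjecture holds if $\Sigma$ and all its links of positive
dimension are connected. Each link is the complex of a smaller
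$2$-Calabi--Yau category. We prove the required connectedness whenever the
exchange matrix of that category is singular. This includes every link
with an odd number of mutable vertices.

Our first theorem needs no hypothesis on the quiver. Let $\cC$ be a
Hom-finite $2$-Calabi--Yau category, let $T$ be a cluster-tilting object,
and let $B$ be the skew-symmetric matrix of its quiver. A vector
$\delta\in\ker B$ assigns the degree $\ind(M)(\delta)$ to an object $M$.

\begin{theorem}[{Theorems~\ref{thm:contractible}, \ref{thm:connected} and~\ref{thm:nonsingular}}]\label{thm:A}
\leavevmode
\begin{enumerate}
\item For every nonzero $\delta\in\ker B$, the indecomposable rigid
objects of positive degree span a contractible subcomplex of $\Sigma$.
\item Any two cluster-tilting objects are joined by a chain of
cluster-tilting objects in which each step replaces at most $\rk B+1$
indecomposable summands.
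\item If $B$ is nonsingular, the index of every vertex of $\Sigma$ outside
the component of $T$ is a nonnegative combination of the rows of $B$.
\end{enumerate}
\end{theorem}

One consequence is that a finite-dimensional Jacobian algebra of a
symmetric quiver has finitely many bricks
(Corollary~\ref{cor:symmetric}). For open Richardson varieties we obtain
the following.

\begin{theorem}[{Theorem~\ref{thm:richardson}}]\label{thm:B}
Let $\cC$ be the additive category of $\mathbf s(\overline v,\overline w)$,
and suppose that this seed has at least two mutable vertices.
\begin{enumerate}
\item If $B$ is singular, then $\Sigma$ is connected.
\item If the reachability conjecture fails for $\cC$, it fails for a
reduction of $\cC$ with nonsingular exchange matrix. That reduction has a
nonzero rigid object whose index lies in the cone spanned by the rows of
the exchange matrix, in every reachable seed.
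\item The conjecture holds for $\cC$ if every nonsingular full subquiver
in the mutation class is mutation-acyclic or comes from a surface with
boundary. In particular, it holds if $\rk B\leq2$.
\end{enumerate}
\end{theorem}

We do not prove the conjecture in general, because we cannot exclude the
objects in (2); see Remark~\ref{rem:gap}. We also make no claim about its
monoidal form.

Both theorems come from Theorem~\ref{thm:minimal}. Each rigid object
defines a convex piecewise linear function, and finitely many such
functions define an order on the space of indices. Convexity gives a
retraction onto the minimal points. We prove that every minimal point is
rigid, and that every rigid point is minimal for a suitable family. The
retraction therefore turns a straight segment between two rigid points
into a path of rigid points.

The idea of joining distinguished valuations by convex minimization comes
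from the work of Liu--Xu \cite{LX24} on Koll\'ar valuations. Our functions
are Fei's tropical $F$-polynomials \cite{Fei23} with a linear correction,
as in Cao's tropical invariant \cite{Cao23}. The order is a variant of
Qin's dominance order \cite{Qin17}. Connectedness of the minimal set of a
convex vector-valued function is classical \cite{Nac78}.
Theorem~\ref{thm:A}(1) is an analogue of Hatcher's theorem on arc
complexes \cite{Hat91}. The case $\rk B=2$ has a birational counterpart in
the connectedness of toric models of a log Calabi--Yau surface
\cite{HK22}.

\medskip
\noindent
\textbf{Structure of the paper.}
Section~\ref{sec:CY} collects what we need about indices and rigid cones.
Section~\ref{sec:minimal} characterizes rigid objects by minimality, and
Section~\ref{sec:connected} deduces Theorem~\ref{thm:A}. Open Richardson
varieties are treated in Section~\ref{sec:richardson}.

\section{Calabi--Yau categories}\label{sec:CY}

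\subsection{Indices}
Let $\cC$ be a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated
category over $\CC$, with a basic cluster-tilting object
$T=T_1\oplus\dots\oplus T_n$. Loops and $2$-cycles are allowed until
Section~\ref{sec:richardson}. Put
\[
A=\End_\cC(T),\qquad F=\Hom_\cC(T,-):\cC\longrightarrow\modA .
\]
The functor $F$ is full and essentially surjective, and $F(T[1])=0$. The
modules $FT_i$ and $F(T_i[2])$ are the projective cover and the injective
hull of a simple module $S_i$ \cite{KR07}. We write $\hom$ and $\ext$ for
the dimensions of $\Hom_A$ and $\Ext^1_A$.

Set $K=K_0(\modA)\otimes\RR$ and $V=K^*$. Let $e_1,\dots,e_n\in V$ be the
basis dual to the simple modules, and write $\eta_i=e_i(\eta)$ for
$\eta\in K$. Linear forms are evaluated on modules through their classes.

Every object $M$ lies in a triangle $T^1\to T^0\to M\to T^1[1]$ with
$T^0,T^1\in\add T$. Its \emph{index} is $\ind M=[T^0]-[T^1]\in V$, where
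$[T_i]=e_i$. Its \emph{coindex} is $\coind M=-\ind(M[-1])$. The triangle
gives exact sequences
\[
FT^1\to FT^0\to FM\to0,\qquad
0\to F(M[1])\to F(T^1[2])\to F(T^0[2]).
\]
For a module $X$, the map $\Hom_A(FT^0,X)\to\Hom_A(FT^1,X)$ is dual to
$\Hom_A(X,F(T^1[2]))\to\Hom_A(X,F(T^0[2]))$. Hence
\begin{equation}\label{eq:ind}
\ind(M)(X)=\hom(FM,X)-\hom(X,F(M[1])).
\end{equation}
The second sequence, written for $M[-1]$, is an injective copresentation
$0\to FM\to I^0\to I^1$ with $\coind(M)(X)=\hom(X,I^0)-\hom(X,I^1)$. Thus
\begin{equation}\label{eq:coind}
\coind(M)(X)\leq\hom(X,FM)-\ext(X,FM).
\end{equation}

\begin{proposition}[{\cite[Sections~2--3]{Pal08}}]\label{pro:palu}
The number
\[
\langle X,Y\rangle=\hom(X,Y)-\ext(X,Y)-\hom(Y,X)+\ext(Y,X)
\]
depends only on the classes of $X$ and $Y$, and defines a skew-symmetric
form on $K$. For every object $M$,
\[
\ind M=\coind M+\langle FM,-\rangle .
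\]
If $M'\to M\to M''\to M'[1]$ is a triangle and $Y$ is the cokernel of
$FM\to FM''$, then
\[
\ind M=\ind M'+\ind M''-\langle Y,-\rangle .
\]
\end{proposition}

The \emph{exchange matrix} is $B=(\langle S_i,S_j\rangle)_{i,j}$. Up to a
global sign, it is the signed adjacency matrix of the quiver of $A$.
Define $p:K\to V$ by $p(\eta)=\langle-,\eta\rangle$.

\subsection{Rigid cones}
An object $U$ is \emph{rigid} if $\Hom_\cC(U,U[1])=0$. Let $U$ be basic
rigid, with $|U|$ indecomposable summands. Their indices span a cone
$C(U)$, with relative interior $C^\circ(U)$, and a subspace
$V_U\subset V$. Let $K_U\subset K$ be the annihilator of $V_U$, and let
$Z_U$ be the radical of the restriction of $\langle-,-\rangle$ to $K_U$.
For $U=0$ we have $K_0=K$ and $Z_0=\ker B$.

For $\theta\in V$, a nonzero module $X$ is \emph{$\theta$-stable} if
$\theta(X)=0$ and $\theta(X')<0$ for all submodules $0\neq X'\neq X$.

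\begin{proposition}\label{pro:fan}
\leavevmode
\begin{enumerate}
\item Every basic rigid object is a summand of a basic cluster-tilting
object. The indices of the summands of the latter form a basis of $V$. The
cones $C^\circ(U)$ are pairwise disjoint \cite{DK08,AIR14,DIJ19}.
\item If $\theta\in C^\circ(U)$, the classes of the $\theta$-stable
modules form a basis of $K_U$ \cite{Jas15,BST19,Asa21}.
\end{enumerate}
\end{proposition}

For $\theta\in V$ and $N\in\cC$, let $\Delta_\theta(N)$ be the set of
submodules of $FN$ on which $\theta$ attains its maximum.

\begin{lemma}\label{lem:max}
Let $L\subset FN$.
\begin{enumerate}
\item $L\in\Delta_\theta(N)$ if and only if $\theta\geq0$ on all quotients
of $L$ and $\theta\leq0$ on all submodules of $FN/L$.
\item If $\theta\in C^\circ(U)$, this is equivalent to
\[
\Hom_A(L,F(U[1]))=0=\Hom_A(FU,FN/L).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
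Part (1) follows from
$\theta(L')=\theta(L)-\theta(L/(L\cap L'))+\theta((L+L')/L)$.

The two vanishing conditions in (2) imply the inequalities in (1), by
\eqref{eq:ind}. For the converse, note that $\Hom_A(FU,F(U[1]))=0$ because
$F$ is full. By \eqref{eq:ind}, $\theta$ is therefore negative on every
nonzero submodule of $F(U[1])$ and positive on every nonzero quotient of
$FU$. Apply this to the image of a nonzero map $L\to F(U[1])$ or
$FU\to FN/L$.
\end{proof}

We may thus write $\Delta_U(N)=\Delta_\theta(N)$ for
$\theta\in C^\circ(U)$. Since $C^\circ(U)$ spans $V_U$,
\begin{equation}\label{eq:diff}
[L]-[L']\in K_U\qquad(L,L'\in\Delta_U(N)).
\end{equation}

\subsection{Completions}
For $N\in\cC$ and $L\subset FN$, define
\[
m_{N,L}=\coind N+\langle L,-\rangle\in V .
\]
Up to sign conventions, these are the exponents in the cluster character
of $N$. We have $m_{N,0}=\coind N$ and $m_{N,FN}=\ind N$.

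\begin{lemma}\label{lem:completion}
Let $U$ and $N$ be rigid, with $U$ basic.
\begin{enumerate}
\item There are an object $N'$ and a submodule $L\subset FN$ such that
$U\oplus N'$ is rigid, $m_{N,L}-\ind N'\in V_U$, and $L\in\Delta_{W}(N)$
for every basic $W$ such that $U\oplus N'\oplus W$ is rigid.
\item For each $i$ and each sign, there is an object $M$ such that
$U\oplus M$ is rigid and $\pm e_i\in\ind M+V_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Complete a left $\add U[1]$-approximation of $N$ to a triangle
\[
U'\xrightarrow{\,b\,}N'\xrightarrow{\,a\,}N\longrightarrow U'[1],
\qquad U'\in\add U .
\]
The approximation property and the rigidity of $U$ give
$\Hom_\cC(N',U[1])=0$. By the Calabi--Yau property,
$\Hom_\cC(U,N'[1])=0$ as well. Hence any $h:N'\to N'[1]$ has the form
$h'a$. As $N$ is rigid, $h'=b[1]\circ h''$ for some $h'':N\to U'[1]$. Then
$h''a=0$, so $h=0$. Thus $U\oplus N'$ is rigid.

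Let $L$ be the image of $Fa$. Proposition~\ref{pro:palu} gives
\[
\ind N'=\ind U'+\ind N-\langle FN/L,-\rangle=\ind U'+m_{N,L}.
\]
The module $L$ is a quotient of $FN'$, and $FN/L$ embeds in $F(U'[1])$.
The last assertion follows from Lemma~\ref{lem:max}(2) and the fullness of
$F$.

(2) For $-e_i$, apply (1) to $N=T_i[1]$. For $e_i$, the dual construction
gives a triangle $T_i\to M\to U'\to T_i[1]$ with $U'\in\add U$ and
$U\oplus M$ rigid. Since $F(T_i[1])=0$, we have $\ind M=e_i+\ind U'$.
\end{proof}

\section{Minimal directions}\label{sec:minimal}

\subsection{Stable modules and exponents}
The next lemma links the convex geometry to the modules.

\begin{lemma}\label{lem:stable}
Let $X$ be $\theta$-stable and let $L\in\Delta_\theta(N)$. If
$m_{N,L}(X)>0$, there is $L'\in\Delta_\theta(N)$ with $[L']-[L]=\pm[X]$.
\end{lemma}

\begin{proof}
Write $Y=FN$. The long exact sequence of $\Hom_A(X,-)$ for
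$0\to L\to Y\to Y/L\to0$ gives
\[
\hom(X,Y)-\ext(X,Y)-\hom(X,L)+\ext(X,L)\leq\hom(X,Y/L).
\]
Together with \eqref{eq:coind} and the definition of $\langle L,X\rangle$,
this yields
\[
m_{N,L}(X)\leq\hom(L,X)+\hom(X,Y/L).
\]
So there is a nonzero map $L\to X$ or a nonzero map $X\to Y/L$.

In the first case, $\theta\geq0$ on the image by Lemma~\ref{lem:max}(1).
Stability forces the map to be surjective, and we take $L'$ to be its
kernel. In the second case, $\theta\leq0$ on the image. The map is then
injective, and we take $L'\subset Y$ to be the preimage of its image. In
both cases $\theta(L')=\theta(L)$.
\end{proof}

\subsection{Definitions}
For the induction we work near an arbitrary rigid cone. Fix a basic rigid
object $U$ and a point $u\in C^\circ(U)$. Elements $d\in V$ will be called
\emph{directions}.

A direction $d$ is \emph{$U$-rigid} if $d\in V_U+C^\circ(M)$ for some $M$
such that $U\oplus M$ is basic rigid. We allow $M=0$. In this case
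$u+\varepsilon d\in C^\circ(U\oplus M)$ for small $\varepsilon>0$, so
$U\oplus M$ is unique. We call it the \emph{support} of $d$.

Let $\Delta_{U,d}(N)$ be the set of elements of $\Delta_U(N)$ on which $d$
is maximal. Submodules of $FN$ have only finitely many classes, so
$\Delta_{U,d}(N)=\Delta_{u+\varepsilon d}(N)$ for small $\varepsilon>0$.
In particular,
\begin{equation}\label{eq:support}
\Delta_{U,d}(N)=\Delta_{U'}(N)\qquad\text{if $d$ is $U$-rigid with support $U'$.}
\end{equation}

\begin{definition}\label{def:minimal}
A \emph{test family} is a finite set $\cF$ of rigid objects containing
$T_1[1],\dots,T_n[1]$. A direction $d$ is \emph{$(U,\cF)$-minimal} if the
only $\eta\in K_U$ satisfying
\[
m_{N,L}(\eta)\leq0\qquad\text{for all }N\in\cF,\ L\in\Delta_{U,d}(N)
\]
is $\eta=0$.
\end{definition}

A minimal direction stays minimal when $\cF$ is enlarged.

\begin{lemma}\label{lem:rigidminimal}
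Let $T'$ be a cluster-tilting object containing $U$. Suppose that $\cF$
contains all indecomposable summands of $T'$ and of $T'[1]$. Then every
$U$-rigid direction whose support is a summand of $T'$ is
$(U,\cF)$-minimal.
\end{lemma}

\begin{proof}
Let $T'_j$ be a summand of $T'$. By \eqref{eq:support} and
Lemma~\ref{lem:max}(2), we have $FT'_j\in\Delta_{U,d}(T'_j)$ and
$0\in\Delta_{U,d}(T'_j[1])$. The corresponding exponents are $\ind T'_j$
and $-\ind T'_j$. The vectors $\ind T'_j$ form a basis of $V$.
\end{proof}

Two directions lie in the same \emph{cell} if they give the same sets
$\Delta_{U,d}(N)$ for all $N\in\cF$. The cells are the relatively open
cones of the normal fan of the polytope
$\sum_{N\in\cF}\operatorname{conv}\{[L]\mid L\in\Delta_U(N)\}$. They are
convex and finite in number. Minimality depends only on the cell.

\begin{lemma}\label{lem:cell}
Let $\sigma$ be a $(U,\cF)$-minimal cell containing a $U$-rigid direction
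$d$ with support $U\oplus M$. Then $\sigma\subset V_U+C^\circ(M)$.
Consequently every direction in $\overline\sigma$ is $U$-rigid.
\end{lemma}

\begin{proof}
Put $U'=U\oplus M$, and let $X$ be stable for a point of $C^\circ(U')$.
Its class is a nonzero element of $K_{U'}\subset K_U$. By minimality and
\eqref{eq:support}, there are $N\in\cF$ and $L\in\Delta_{U'}(N)$ with
$m_{N,L}(X)>0$. By Lemma~\ref{lem:stable}, two elements of
$\Delta_{U,d}(N)$ differ by $[X]$. Every $d'\in\sigma$ is constant on this
set, so $d'(X)=0$. Proposition~\ref{pro:fan}(2) now gives
$\sigma\subset V_{U'}$.

The set $V_U+C^\circ(M)$ is open in $V_{U'}$. If it did not contain
$\sigma$, the convex set $\sigma$ would meet its boundary. A point of that
boundary is $U$-rigid, and its support $U''$ is a proper summand of $U'$.
The first paragraph, applied to this point, would give
$\sigma\subset V_{U''}$. This contradicts $d\in\sigma$.
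\end{proof}

\subsection{The retraction}
For $N\in\cF$ put $f_N(d)=\max\{d(L)\mid L\in\Delta_U(N)\}$, and define
\[
D(d)=\bigl\{\eta\in K_U\bigm|
f_N(d+p\eta)+\coind(N)(\eta)\leq f_N(d)\text{ for all }N\in\cF\bigr\}.
\]

\begin{proposition}\label{pro:retraction}
Suppose that some direction is $(U,\cF)$-minimal. There is a continuous
map $d\mapsto\eta(d)\in D(d)$, with all coordinates $\eta(d)_i\geq0$, such
that
\[
r(d)=d+p\,\eta(d)
\]
is a retraction of $V$ onto the set of $(U,\cF)$-minimal directions. In
particular, this set is closed.
\end{proposition}

\begin{proof}
The polyhedron $D(d)$ is defined in $K_U$ by the finitely many
inequalities
\[
m_{N,L}(\eta)\leq f_N(d)-d(L)\qquad(N\in\cF,\ L\in\Delta_U(N)).
\]
The left sides do not depend on $d$. The right sides are continuous and
nonnegative, and they vanish exactly for $L\in\Delta_{U,d}(N)$. Hence
$0\in D(d)$, and $D(d)=\{0\}$ if and only if $d$ is minimal.

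The recession cone of $D(d)$ does not depend on $d$, so it is zero by our
assumption. Thus $D(d)$ is compact. By Hoffman's error bound \cite{Hof52},
it varies continuously with $d$ in the Hausdorff metric. The inequalities
for $N=T_i[1]$ read $\eta_i\geq0$.

Let $\eta(d)$ be the unique point of $D(d)$ that maximizes the strictly
concave function $\sum_i\log(1+\eta_i)$. Uniqueness and the continuity of
$D(d)$ make $\eta(d)$ continuous. If $\eta'\in D(r(d))$, then
$\eta(d)+\eta'\in D(d)$ by the definition of $D$. Since all
$\eta'_i\geq0$, maximality forces $\eta'=0$. So $r(d)$ is minimal. If $d$
is minimal, then $\eta(d)=0$ and $r(d)=d$.
\end{proof}

\subsection{Minimal directions are rigid}

\begin{theorem}\label{thm:minimal}
A direction is $U$-rigid if and only if it is $(U,\cF)$-minimal for some
test family $\cF$. For fixed $\cF$, the minimal directions have finitely
many supports.
\end{theorem}

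\begin{proof}
Rigid directions are minimal by Lemma~\ref{lem:rigidminimal}. The last
assertion follows from the converse and Lemma~\ref{lem:cell}. We prove the
converse by descending induction on $|U|$, for all test families at once.
If $|U|=n$, then $V_U=V$ and there is nothing to prove. Let $d_0\notin V_U$
be $(U,\cF)$-minimal.

\medskip
\noindent
\textit{Step 1: rigidity propagates along paths.}
By Lemma~\ref{lem:cell}, the $U$-rigid directions form a closed subset of
the set of minimal directions. We claim that this subset is also open away
from $V_U$.

Let $d\notin V_U$ be $U$-rigid, with support $U'$, so that $|U'|>|U|$. It
suffices to show that every minimal cell $\sigma$ with
$d\in\overline\sigma$ is $U$-rigid. Take $d'\in\sigma$. For small
$\varepsilon>0$, we have $d+\varepsilon d'\in\sigma$, and
\eqref{eq:support} gives
\[
\Delta_{U,d+\varepsilon d'}(N)=\Delta_{U',d'}(N)\qquad(N\in\cF).
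\]
Since $K_{U'}\subset K_U$, the direction $d'$ is $(U',\cF)$-minimal. By
induction it is $U'$-rigid. Hence $d+\varepsilon d'$ is $U$-rigid for small
$\varepsilon$, and so is all of $\sigma$ by Lemma~\ref{lem:cell}. This
proves the claim.

\medskip
\noindent
\textit{Step 2: a criterion.}
Suppose that $\Omega\subset V\setminus V_U$ is a convex set with the
following properties:
\begin{enumerate}
\item[(a)] $d+p\eta\in\Omega$ whenever $d\in\Omega$ and $\eta\in D(d)$;
\item[(b)] $\Omega$ contains $d_0$ and a $U$-rigid direction $d_1$.
\end{enumerate}
Enlarge $\cF$ so that $d_1$ is minimal. This shrinks the sets $D(d)$, so
(a) still holds and $d_0$ stays minimal. Then
$s\mapsto r((1-s)d_0+sd_1)$ is a path of minimal directions in $\Omega$
from $d_0$ to $d_1$. By Step~1, $d_0$ is $U$-rigid.

\medskip
\noindent
\textit{Step 3: the case $Z_U\neq0$.}
First suppose that $d_0(\delta)>0$ for some $\delta\in Z_U$. Put
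$\Omega=\{d\mid d(\delta)>0\}$. This set misses $V_U$, and it satisfies (a)
because $\langle\delta,K_U\rangle=0$. It contains one of the directions
$\pm e_i$, which are $U$-rigid by Lemma~\ref{lem:completion}(2). So Step~2
applies.

Now suppose that $d_0$ vanishes on $Z_U$. Choose $\delta\in Z_U$ and
$e\in V$ with $e(\delta)>0$. For $s>0$, the direction $r(d_0+se)$ is
minimal and positive on $\delta$. It is $U$-rigid by the previous
paragraph. These directions tend to $r(d_0)=d_0$ as $s\to0$, so $d_0$ is
$U$-rigid.

\medskip
\noindent
\textit{Step 4: the case $Z_U=0$.}
For each $d\in V$, there is a unique $\gamma(d)\in K_U$ such that
$d(\xi)=\langle\xi,\gamma(d)\rangle$ for all $\xi\in K_U$. The map
$\gamma:V\to K_U$ is linear and surjective, with kernel $V_U$. It
satisfies $\gamma(d+p\eta)=\gamma(d)+\eta$ for $\eta\in K_U$. Define the
convex function
\[
\psi_N(d)=\max_{L\in\Delta_U(N)}m_{N,L}(\gamma(d)).
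\]
By \eqref{eq:diff}, the difference $d(L)-\langle L,\gamma(d)\rangle$ is the
same for all $L\in\Delta_U(N)$. So the maximum is attained exactly on
$\Delta_{U,d}(N)$, and
\[
D(d)=\{\eta\in K_U\mid\psi_N(d+p\eta)\leq\psi_N(d)\text{ for all }N\in\cF\}.
\]
The vector $\eta=-\gamma(d_0)$ is nonzero, so it does not lie in $D(d_0)$.
Since $\psi_N(d_0+p\eta)=0$, there is $N\in\cF$ with $\psi_N(d_0)<0$. The
convex set $\Omega=\{\psi_N<0\}$ misses $V_U$, contains $d_0$, and
satisfies (a). It remains to find a $U$-rigid direction in it.

Take $N'$ and $L$ from Lemma~\ref{lem:completion}(1), and put
$\theta=\ind N'$. Then $m_{N,L}=\theta$ on $K_U$. Apply
Lemma~\ref{lem:completion}(2) to the basic object with the same summands
as $U\oplus N'$. It shows that, for small $\varepsilon>0$, the directions
$\theta\pm\varepsilon e_i$ are $U$-rigid and their supports contain all
summands of $N'$. Hence $L\in\Delta_{U,\theta\pm\varepsilon e_i}(N)$. We
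have $\theta(\gamma(\theta))=\langle\gamma(\theta),\gamma(\theta)\rangle=0$,
and therefore
\[
\psi_N(\theta\pm\varepsilon e_i)
=\theta\bigl(\gamma(\theta\pm\varepsilon e_i)\bigr)
=\pm\varepsilon\,\theta(\gamma(e_i)).
\]
If all these values were zero, $m_{N,L}$ would vanish on $K_U$. Then
$\psi_N\geq0$ everywhere, contrary to $\psi_N(d_0)<0$. So one of them is
negative, and Step~2 applies.
\end{proof}

\section{Connectedness}\label{sec:connected}

Let $\Sigma$ be the simplicial complex of basic rigid objects of $\cC$,
and let $\Sigma_U$ be the link of $U$. For $\delta\in Z_U$, denote by
$\Sigma_U^\delta$ the full subcomplex of $\Sigma_U$ on the vertices $M$
with $\ind(M)(\delta)>0$.

\subsection{Singular exchange matrices}

\begin{theorem}\label{thm:contractible}
For every nonzero $\delta\in Z_U$, the complex $\Sigma_U^\delta$ is
contractible.
\end{theorem}

\begin{proof}
Put $\Omega=\{d\mid d(\delta)>0\}$. A $U$-rigid direction has a unique
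expression
\[
d\equiv\sum_Ma_M(d)\ind M\pmod{V_U},\qquad a_M(d)\geq0,
\]
supported on a simplex of $\Sigma_U$. If $d\in\Omega$, then $a_M(d)>0$ for
some vertex $M$ of $\Sigma_U^\delta$. Keep only the coefficients of such
vertices and normalize their sum to $1$. This defines a point
$\rho(d)\in|\Sigma_U^\delta|$. The map $\rho$ is continuous on any set of
directions with finitely many supports. One of the $U$-rigid directions
$\pm e_i$ lies in $\Omega$, so $\Sigma_U^\delta$ is nonempty.

Let $Y$ be a nonempty finite subcomplex of $\Sigma_U^\delta$. Let
$\iota:|Y|\to\Omega$ be the map that is linear on simplices and sends a
vertex to its index. By Lemma~\ref{lem:rigidminimal}, there is a test
family for which all points of $\iota(|Y|)$ are minimal. Its retraction
$r$ preserves $\Omega$. By Theorem~\ref{thm:minimal}, the image of $r$
consists of $U$-rigid directions with finitely many supports. For a fixed
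$y_0\in|Y|$, the homotopy
\[
(y,s)\longmapsto\rho\bigl(r((1-s)\iota(y)+s\,\iota(y_0))\bigr)
\]
contracts $|Y|$ inside $|\Sigma_U^\delta|$. All homotopy groups of
$\Sigma_U^\delta$ therefore vanish, and Whitehead's theorem applies.
\end{proof}

\begin{theorem}\label{thm:connected}
\leavevmode
\begin{enumerate}
\item If $\dim Z_U\geq2$, then $\Sigma_U$ is connected.
\item If $\dim\ker B=1$, then $\Sigma$ has at most two components. It is
connected if $T$ and $T[1]$ lie in the same component.
\item Any two basic cluster-tilting objects are joined by a chain in which
each step replaces at most $\rk B+1$ summands.
\end{enumerate}
\end{theorem}

\begin{proof}
For a vertex $M$ of $\Sigma_U$, let $\kappa(M)$ be the restriction of
$\ind M$ to $Z_U$. By Proposition~\ref{pro:fan}(1), the vectors
$\kappa(M)$ of any maximal simplex span $Z_U^*$. So if $Z_U\neq0$, every
component of $\Sigma_U$ contains a vertex with $\kappa\neq0$.

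Suppose that $\kappa(M)$ and $\kappa(M')$ are nonzero and are not negative
multiples of each other. Then $M$ and $M'$ lie in a common
$\Sigma_U^\delta$, which is connected by Theorem~\ref{thm:contractible}.
If they are negative multiples and $\dim Z_U\geq2$, pass through a third
vertex whose $\kappa$ is not proportional to them. This proves (1) and the
first assertion of (2). The second follows from
$\kappa(T_i[1])=-\kappa(T_i)$.

For (3), put $c=n-\rk B$; the statement is empty for $c\leq1$. We show by
induction on $j\leq c-1$ that there is a chain whose consecutive members
share at least $j$ summands. Let $T'$ and $T''$ share a summand $U$ with
$|U|=j\leq c-2$. Since $Z_U$ contains $\ker B\cap K_U$, we have
$\dim Z_U\geq c-j\geq2$. By (1), an edge path in $\Sigma_U$ joins a summand
of $T'$ to a summand of $T''$. Complete each edge to a cluster-tilting
object containing $U$. This gives a chain from $T'$ to $T''$ whose
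consecutive members share $j+1$ summands. Finally, $n-(c-1)=\rk B+1$.
\end{proof}

\begin{example}
Consider the cluster category of the once-punctured torus. Here $n=3$ and
$\ker B$ is spanned by $(1,1,1)$. The complex $\Sigma$ has two components,
those of $T$ and of $T[1]$ \cite{Yur20}. They consist of the objects of
positive and of negative degree, and each is contractible. So the
hypothesis in Theorem~\ref{thm:connected}(2) is needed, and the bound in
(3) cannot be lowered in general.
\end{example}

\begin{corollary}\label{cor:symmetric}
If $B=0$, then $\cC$ has finitely many indecomposable rigid objects. In
particular, a finite-dimensional Jacobian algebra has finitely many bricks
if its quiver has as many arrows $i\to j$ as $j\to i$ for all $i,j$.
\end{corollary}

\begin{proof}
Take $U=0$ and $\cF=\{T_i,T_i[1]\mid1\leq i\leq n\}$. Since $B=0$, we have
$m_{T_i,L}=e_i$ for every $L$, and $m_{T_i[1],0}=-e_i$. So every direction
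is minimal, and Theorem~\ref{thm:minimal} gives the first assertion. A
finite-dimensional Jacobian algebra has the form $\End_\cC(T)$
\cite{Ami09}. The second assertion then follows from \cite{AIR14,DIJ19}.
\end{proof}

For contraction algebras, this finiteness was obtained from the minimal
model program \cite{Aug20}.

\subsection{Nonsingular exchange matrices}

\begin{theorem}\label{thm:nonsingular}
Suppose that $B$ is nonsingular. Then $T$ and $T[1]$ lie in the same
component of $\Sigma$. If a vertex $M$ lies in another component, then
\[
\ind M\in\sum_{i=1}^n\RR_{\geq0}\,\langle S_i,-\rangle .
\]
\end{theorem}

\begin{proof}
Take $U=0$, put $\gamma=p^{-1}$, and set
$\Omega_i=\{d\mid\gamma(d)_i>0\}$. This convex set misses the origin.
Every retraction $r$ of Proposition~\ref{pro:retraction} preserves it,
because $\eta(d)_i\geq0$. Given two rigid points of $\Omega_i$, choose a
test family for which both are minimal and apply $r$ to the segment
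between them. We obtain a path of nonzero rigid points with finitely many
supports. So the supports of all rigid points of $\Omega_i$ lie in one
component of $\Sigma$.

By skew-symmetry, $\gamma(e_i)_i=0$. Choose $e\in\{\pm e_j\}$ with
$\gamma(e)_i>0$. For small $\varepsilon>0$, the points $e_i+\varepsilon e$
and $-e_i+\varepsilon e$ lie in $\Omega_i$. By
Lemma~\ref{lem:completion}(2), they are rigid, and their supports contain
$T_i$ and $T_i[1]$ respectively. This proves the first assertion. It also
shows that the index of a vertex in another component lies in no
$\Omega_i$. Thus $\gamma(\ind M)$ has nonpositive coordinates, and
$p(-[S_i])=\langle S_i,-\rangle$.
\end{proof}

\section{Kac--Moody open Richardson varieties}\label{sec:richardson}

\subsection{Reachability}
For a basic rigid object $U$, the reduction $\cC_U$ of \cite{IY08} is
again a Hom-finite $2$-Calabi--Yau category. Its complex of rigid objects
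is $\Sigma_U$. If $T'$ is a cluster-tilting object containing $U$, the
quiver of $T'$ in $\cC_U$ is obtained by deleting the vertices of $U$.

Let $\overline w$ be a reduced expression of $w$, and let $\overline v$ be
the leftmost subexpression for $v$. The stable category
$\underline{\cC}_w$ of \cite{BIRS09,GLS11} has a cluster-tilting object
attached to $\overline w$. The seed $\mathbf s(\overline v,\overline w)$
is obtained from the seed of $\overline w$ by a sequence of mutations,
followed by freezing and deleting vertices \cite{BY25,Bi26}. Perform these
mutations in $\underline{\cC}_w$, and reduce at the summands that are
frozen or deleted. We call the result the \emph{additive category} of
$\mathbf s(\overline v,\overline w)$. Its initial object $T$ has the
mutable part of that seed as its quiver.

In this subsection $\cC$ denotes this category. In finite $ADE$ type it
may equally denote the stable category of Leclerc \cite{Lec16}, whose
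initial quiver is the same by \cite[Theorem~1.1]{Bi26}.

A rigid object is \emph{reachable} if it lies in $\add T'$ for some $T'$
obtained from $T$ by mutations. We use two known facts.
\begin{enumerate}
\item[(R1)] The quivers of reachable cluster-tilting objects have no loops
or $2$-cycles and change by Fomin--Zelevinsky mutation
\cite{BIRS09,GLS11,Lec16}. Indices of reachable objects are the
$g$-vectors \cite{DK08}.
\item[(R2)] The quiver of $\overline w$ has a reddening sequence
\cite{GLS11}. This property is preserved by mutation and by passing to
full subquivers \cite{Mul16}; see also \cite{CK22}.
\end{enumerate}
It follows that if $T'$ is reachable and contains $U$, then $T'$ and its
shift in $\cC_U$ are joined by mutations in $\cC_U$.

\begin{theorem}\label{thm:richardson}
Suppose that $n\geq2$.
\begin{enumerate}
\item If $B$ is singular, then $\Sigma$ is connected.
\item Suppose that some rigid object of $\cC$ is not reachable. Then there
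are a reachable cluster-tilting object $T'$, a summand $U$ of $T'$, and an
indecomposable rigid object $M$ of $\cC_U$ with the following properties.
The exchange matrix of $T'$ in $\cC_U$ is nonsingular, and $M$ is not
reachable from $T'$ in $\cC_U$. For every $T''$ reachable from $T'$ in
$\cC_U$, the index of $M$ with respect to $T''$ is a nonnegative
combination of the rows of the exchange matrix of $T''$.
\item Suppose that every nonsingular full subquiver of every quiver in the
mutation class of $T$ is mutation-acyclic, or arises from a marked surface
with nonempty boundary. Then every rigid object of $\cC$ is reachable.
This holds in particular if $\rk B\leq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Mutations join $T$ to $T[1]$. Since $n\geq2$, consecutive objects in
this sequence share a summand. So $T$ and $T[1]$ lie in one component of
$\Sigma$, and Theorem~\ref{thm:connected} applies.

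(2) Choose a reachable basic rigid object $U$, with $|U|$ maximal, such
that the cluster-tilting objects of $\cC_U$ are not all joined by
mutations. Such a $U$ exists, since $U=0$ has this property. We have
$n-|U|\geq2$, because an almost complete cluster-tilting object has
exactly two complements \cite{IY08}. Fix a reachable $T'$ containing $U$.
For the rest of the proof, ``reachable'' refers to $T'$ in $\cC_U$.

Let $X$ be a reachable vertex of $\Sigma_U$. By the maximality of $|U|$,
every cluster-tilting object of $\cC_U$ containing $X$ is reachable. Hence
every neighbor of $X$ is reachable. The reachable vertices thus form one
component of $\Sigma_U$, and this component is not all of $\Sigma_U$. The
argument of (1), applied to $\cC_U$, shows that the exchange matrix of
$\cC_U$ is nonsingular. Let $M$ be a vertex outside the reachable
component. Apply Theorem~\ref{thm:nonsingular} to $\cC_U$, with each $T''$
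in turn as the reference object.

(3) We show that neither kind of quiver can occur in the reduction given
by (2). Suppose that some reachable $T''$ has an acyclic quiver. Its
endomorphism algebra is then hereditary \cite{KR07}. The cluster-tilting
objects of $\cC_U$ correspond to its support tilting modules \cite{AIR14},
and these are all joined by mutations \cite{Hub11}. If the quiver arises
from a surface with boundary, the reachable cones are dense \cite{Yur20}.
By Proposition~\ref{pro:fan}(1), there is then no other cone of full
dimension. Both cases contradict (2).

Finally, mutation preserves $\rk B$. If $\rk B\leq2$, a nonsingular full
subquiver has at most two vertices, so it is acyclic.
\end{proof}

\begin{remark}\label{rem:gap}
When $B$ is nonsingular, the retraction $r$ can send a nonzero point to
the origin. A path through the origin says nothing about $\Sigma$. This is
the only obstruction left by our argument, and it already appears for the
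Kronecker quiver with $m\geq2$ arrows. There the indices of the regular
modules stay in the cone of Theorem~\ref{thm:nonsingular} in every seed.
One needs the Tits form to see that these points are not rigid. We know no
substitute for the Tits form for a general nonsingular quiver.
\end{remark}

\subsection{Finite ADE type}
Let $\Pi$ be a preprojective algebra of Dynkin type. The stable category
of $\operatorname{mod}\Pi$ corresponds to $v=e$ and $w=w_0$. The vertices
of $\Sigma$ are the indecomposable non-projective rigid $\Pi$-modules.

\begin{corollary}
Let $\Pi$ be of type $A_r$ with $r\geq3$, of type $D_{2m+1}$ with
$m\geq2$, or of type $E_6$.
\begin{enumerate}
\item Any two indecomposable non-projective rigid $\Pi$-modules are joined
by a sequence $M_0,\dots,M_\ell$ of such modules with
$\Ext^1_\Pi(M_j,M_{j+1})=0$ for all $j$.
\item Let $\lambda$ be a nonzero real linear form on dimension vectors
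that vanishes on the projective modules. The vertices $M$ with
$\lambda(\dimv M)>0$ span a contractible subcomplex of $\Sigma$.
\item In type $A_r$, any two basic maximal rigid modules are joined by a
chain of such modules in which consecutive members share at least
$\lfloor r/2\rfloor-1$ non-projective summands.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $\lambda$ as in (2), put $\delta=\sum_j\lambda(\dimv T_j)[S_j]$.
Every $\Pi$-module $M$ has a resolution $0\to T^1\to T^0\to M\to0$ with
terms in $\add(T\oplus\Pi)$ \cite{GLS06}. Hence
\[
\ind(M)(\delta)=\lambda(\dimv M).
\]
In particular, the linear map $\lambda\mapsto\delta$ is injective. The
object $M[-1]$ is the kernel of a projective cover of $M$, so
Proposition~\ref{pro:palu} gives
\[
\langle FM,\delta\rangle=\lambda(\dimv M)+\lambda(\dimv M[-1])=0 .
\]
As $F$ is essentially surjective, $\delta\in\ker B$. Now (2) follows from
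Theorem~\ref{thm:contractible}.

The indecomposable projective modules have the dimension vectors
$\varpi_i-w_0\varpi_i$. The forms that vanish on them make up a space of
dimension $\dim\ker(1-w_0)$. This dimension is $\lfloor r/2\rfloor$, $1$
and $2$ in the three cases, and it is a lower bound for $\dim\ker B$.
Parts (1) and (3) follow from Theorems~\ref{thm:richardson}(1)
and~\ref{thm:connected}(3).
\end{proof}

\begin{thebibliography}{BMRRT06}

\bibitem[AIR14]{AIR14}
T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory},
Compos. Math. 150 (2014), 415--452.

\bibitem[Ami09]{Ami09}
C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and
quivers with potential}, Ann. Inst. Fourier 59 (2009), 2525--2590.

\bibitem[Asa21]{Asa21}
S.~Asai, \emph{The wall-chamber structures of the real Grothendieck
groups}, Adv. Math. 381 (2021), 107615.

\bibitem[Aug20]{Aug20}
J.~August, \emph{The tilting theory of contraction algebras},
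Adv. Math. 374 (2020), 107372.

\bibitem[BY25]{BY25}
H.~Bao and J.~Y.~Ye, \emph{Upper cluster structure on Kac--Moody
Richardson varieties}, arXiv:2506.10382.

\bibitem[Bi26]{Bi26}
Y.~Bi, \emph{Monoidal categories associated with Kac--Moody open
Richardson varieties in symmetric type}, arXiv:2606.05184.

\bibitem[BST19]{BST19}
T.~Br\"ustle, D.~Smith, and H.~Treffinger, \emph{Wall and chamber
structure for finite-dimensional algebras}, Adv. Math. 354 (2019), 106746.

\bibitem[BIRS09]{BIRS09}
A.~B.~Buan, O.~Iyama, I.~Reiten, and J.~Scott, \emph{Cluster structures
for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. 145
(2009), 1035--1079.

\bibitem[BMRRT06]{BMRRT06}
A.~B.~Buan, R.~Marsh, M.~Reineke, I.~Reiten, and G.~Todorov, \emph{Tilting
theory and cluster combinatorics}, Adv. Math. 204 (2006), 572--618.

\bibitem[Cao23]{Cao23}
P.~Cao, \emph{$F$-invariant in cluster algebras}, preprint, 2023.

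\bibitem[CK22]{CK22}
P.~Cao and B.~Keller, \emph{On Leclerc's conjectural cluster structures
for open Richardson varieties}, arXiv:2207.10184.

\bibitem[DK08]{DK08}
R.~Dehy and B.~Keller, \emph{On the combinatorics of rigid objects in
2-Calabi--Yau categories}, Int. Math. Res. Not. 2008, rnn029.

\bibitem[DIJ19]{DIJ19}
L.~Demonet, O.~Iyama, and G.~Jasso, \emph{$\tau$-tilting finite algebras,
bricks, and $g$-vectors}, Int. Math. Res. Not. 2019, 852--892.

\bibitem[Fei23]{Fei23}
J.~Fei, \emph{Tropical $F$-polynomials \& general presentations},
J. Lond. Math. Soc. 107 (2023), 2079--2120.

\bibitem[FG21]{FG21}
C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for hereditary
categories}, Adv. Math. 383 (2021), 107670.

\bibitem[GLS06]{GLS06}
C.~Gei{\ss}, B.~Leclerc, and J.~Schr\"oer, \emph{Rigid modules over
preprojective algebras}, Invent. Math. 165 (2006), 589--632.

\bibitem[GLS11]{GLS11}
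C.~Gei{\ss}, B.~Leclerc, and J.~Schr\"oer, \emph{Kac--Moody groups and
cluster algebras}, Adv. Math. 228 (2011), 329--433.

\bibitem[HK22]{HK22}
P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log
Calabi--Yau surfaces}, Geom. Topol. 26 (2022), 3747--3833.

\bibitem[Hat91]{Hat91}
A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40
(1991), 189--194.

\bibitem[HL10]{HL10}
D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine
algebras}, Duke Math. J. 154 (2010), 265--341.

\bibitem[Hof52]{Hof52}
A.~J.~Hoffman, \emph{On approximate solutions of systems of linear
inequalities}, J. Res. Nat. Bur. Standards 49 (1952), 263--265.

\bibitem[Hub11]{Hub11}
A.~Hubery, \emph{The cluster complex of an hereditary artin algebra},
Algebr. Represent. Theory 14 (2011), 1163--1185.

\bibitem[IY08]{IY08}
O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and
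rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008), 117--168.

\bibitem[Jas15]{Jas15}
G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs},
Int. Math. Res. Not. 2015, 7190--7237.

\bibitem[KKOP26]{KKOP26}
M.~Kashiwara, M.~Kim, S.-j.~Oh, and E.~Park, \emph{Monoidal seeds of the
categories $\mathscr C_{w,v}$ over quiver Hecke algebras},
arXiv:2608.15020.

\bibitem[KR07]{KR07}
B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and
stably Calabi--Yau}, Adv. Math. 211 (2007), 123--151.

\bibitem[Lec16]{Lec16}
B.~Leclerc, \emph{Cluster structures on strata of flag varieties},
Adv. Math. 300 (2016), 190--228.

\bibitem[LX24]{LX24}
Y.~Liu and C.~Xu, \emph{A note on Koll\'ar valuations}, preprint, 2024.

\bibitem[Mul16]{Mul16}
G.~Muller, \emph{The existence of a maximal green sequence is not
invariant under quiver mutation}, Electron. J. Combin. 23 (2016),
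Paper 2.47.

\bibitem[Nac78]{Nac78}
P.~H.~Naccache, \emph{Connectedness of the set of nondominated outcomes in
multicriteria optimization}, J. Optim. Theory Appl. 25 (1978), 459--467.

\bibitem[Pal08]{Pal08}
Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated
categories}, Ann. Inst. Fourier 58 (2008), 2221--2248.

\bibitem[Qin17]{Qin17}
F.~Qin, \emph{Triangular bases in quantum cluster algebras and monoidal
categorification conjectures}, Duke Math. J. 166 (2017), 2337--2442.

\bibitem[Sak26]{Sak26}
H.~Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal
reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[Yur20]{Yur20}
T.~Yurikusa, \emph{Density of $g$-vector cones from triangulated
surfaces}, Int. Math. Res. Not. 2020, 8081--8119.

\end{thebibliography}

\end{document}
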